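\documentclass[11pt,fleqn]{article}

\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{times}

\newcommand{\pr}[1]{{\mathsf P}\{#1\}}
\newcommand{\expect}[1]{{\mathsf E}\{#1\}}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\eqd}{\stackrel{d}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\Large\rm
A short proof of the asymptotics for first-passage times of L\'evy
processes and random walks}

\begin{abstract}
Denisov and Shneer showed that, under assumptions of subexponential
type, the time $\tau_x$ at which a L\'evy process or a random walk
first falls below $-x$ satisfies
$\pr{\tau_x>t}\sim V(x)\pr{X_t\ge 0}/t$. We give a short proof under
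the same assumptions. It consists of one identity for the running
infimum, one inequality which bounds the ratio of the two sides by a
constant plus half of its own running maximum, and bounded convergence.
No transforms and no theorems on subexponential distributions are
needed. The same argument serves discrete and continuous time and
every level $x\ge 0$.\\
{\it Keywords:} L\'evy processes, random walks, first-passage times,
subexponential sequences, Spitzer's identity.\\
{\it AMS Subject Classification.} Primary: 60G50, 60G51.
\end{abstract}

\section*{Introduction}

Let $\{X_t\}_{t\in\mathbf T}$, with $X_0=0$, be either a L\'evy process
with c\`adl\`ag paths ($\mathbf T=[0,\infty)$) or a random walk with
i.i.d.\ increments ($\mathbf T=\{0,1,2,\ldots\}$). For $x\ge 0$ put
$$
N_t=\inf_{s\le t}X_s,\qquad \tau_x=\inf\{t\in\mathbf T: X_t<-x\}.
$$
If $X_t\to-\infty$, then $\tau_x$ is finite. The question is how fast
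$\pr{\tau_x>t}$ decays when the level $x$ is held fixed.

For random walks and $x=0$, Embrechts and Hawkes \cite{EH} found that
the answer is a constant multiple of $\pr{X_n\ge 0}/n$ whenever this
sequence is subexponential. Positive levels were treated by Doney
\cite{Doney} and by Bertoin and Doney \cite{BD} for several classes of
increments. Denisov and Shneer \cite{DS} then obtained a general
theorem, for random walks and L\'evy processes alike, whose hypotheses
involve only the probabilities $\pr{X_t\ge y}$. Their result remains in
use; for instance, it is an input to the recent local limit theorems of
Wu and Xu \cite{WX}. We know of no other proof in this generality.

The proof in \cite{DS} (we refer throughout to the arXiv version)
starts from the Wiener--Hopf formula. It shows that
$t\mapsto\expect{e^{uN_t}}$, once normalised, is an infinitely
divisible density, and it finds the asymptotics of the corresponding
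L\'evy density. These are transferred to the density itself by a
version of a theorem of Pakes \cite{Pakes}. Finally, the transform in
$u$ is inverted, which gives the result at continuity points of the
limit. For random walks the reader is referred to the method of
\cite{Doney}.

We replace all of these steps by a direct estimate of the right-hand
side of the identity
\begin{equation}\label{key}
t\,\pr{N_t\ge -x}=\int_0^t\pr{N_s\ge -x,\ N_s+X_t-X_s\ge -x}\ds .
\end{equation}
Here and below, $\int_u^v\ldots\ds$ means $\sum_{u\le s<v}$ when time is
discrete. For fixed $s$, the integrand divided by $\pr{X_t\ge 0}$
converges, and the integral of the limit is exactly the constant $V(x)$
of \cite{DS}. The integrand is also at most
$\pr{N_s\ge -x}\pr{X_{t-s}\ge -x}$. This turns (\ref{key}) into an
inequality for one function of one variable, and that inequality shows
that large values of $s$ do not contribute.

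Identity (\ref{key}) is not new. For random walks it is the derivative
of Spitzer's identity \cite{Spitzer}. For L\'evy processes it is the
first step of the stick-breaking representation of Pitman and Uribe
Bravo \cite{PUB}, extended to all L\'evy processes by Gonz\'alez
C\'azares and Mijatovi\'c \cite{GCM}. For random walks and $x=0$ it is
the familiar recursion for the coefficients of the exponential of a
power series, which has long been used to obtain their asymptotics; see
\cite{Wright,HJ,EH}. Vatutin and Wachtel \cite{VW} use a related
recursion for asymptotically stable walks conditioned to stay positive.
Absorbing a running maximum is also a standard device in the
subexponential theory. Our contribution is the observation that these
ideas, applied to (\ref{key}) at a fixed level, give the whole theorem
of \cite{DS}. We also give a short passage from integer to real times.

Section \ref{sec_main} contains the statements, and Section
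\ref{sec_explicit} illustrates their use. The proofs are in Appendix
\ref{app_proofs}, where Lemma \ref{lem_main} is the main step. To keep
the paper self-contained, we prove (\ref{key}) from first principles in
Appendix \ref{app_identity}.

\section{Main results}\label{sec_main}

The hypotheses are phrased in terms of two classes. In both,
$\gamma\ge 0$.

\begin{defn}
A function $f\ge 0$ on $[0,\infty)$ is in $\mathcal Sd(\gamma)$ if it is
eventually positive and, as $t\to\infty$,
$$
\frac{f(t-y)}{f(t)}\to e^{\gamma y}\quad (y\in\mathbf R),\qquad
\int_0^t\frac{f(s)f(t-s)}{f(t)}\ds\to
2\int_0^\infty e^{\gamma s}f(s)\ds<\infty .
$$
\end{defn}

\begin{defn}
A sequence $\{f_n\}_{n\ge 0}$ of non-negative numbers is in
$\mathcal Ss(\gamma)$ if it is eventually positive and, as
$n\to\infty$,
$$
\frac{f_{n-1}}{f_n}\to e^{\gamma},\qquad
\sum_{k=0}^n\frac{f_kf_{n-k}}{f_n}\to
2\sum_{k=0}^\infty e^{\gamma k}f_k<\infty .
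$$
\end{defn}

We write
$$
p(t)=\pr{X_t\ge 0},\qquad a(t)=p(t)/t\ \ (t\ge 1),\qquad
a(t)=0\ \ (t<1),
$$
and, for given $\alpha,\gamma\ge 0$,
\begin{equation}\label{defV}
V(x)=e^{\alpha x}\int_0^\infty e^{\gamma s}\,
\expect{e^{\alpha N_s};N_s\ge -x}\ds .
\end{equation}
For a random walk, (\ref{defV}) is a sum over $s=0,1,2,\ldots$, denoted
by $V_{rw}(x)$ in \cite{DS}. If $\alpha=\gamma=0$, then
$V(x)=\expect{\tau_x}$, because
$\{\tau_x>s\}\subset\{N_s\ge -x\}\subset\{\tau_x\ge s\}$, the first
inclusion being an equality in discrete time. By right-continuity,
$V(x)>0$ for $x>0$. Should $V(0)$ vanish, $f\sim V(0)g$ is read as
$f=o(g)$.

The following are Theorems 1.1 and 1.2 of \cite{DS}, except that the
first is stated there only for points of continuity of $V$.

\begin{thm}\label{thm_cont}
Let $X$ be a L\'evy process. Suppose that $a\in\mathcal Sd(\gamma)$ and
that, for some $\alpha\ge 0$,
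\begin{equation}\label{shift_cont}
\lim_{t\to\infty}\frac{\pr{X_t\ge 0}}{\pr{X_t\ge y}}=e^{\alpha y}
\quad\mbox{for every } y\in\mathbf R .
\end{equation}
Then, for every $x\ge 0$, $V(x)$ is finite and
$$
\pr{\tau_x>t}\sim V(x)\frac{\pr{X_t\ge 0}}{t},\quad t\to\infty .
$$
\end{thm}

The second theorem makes assumptions at integer times only.

\begin{thm}\label{thm_disc}
Let $X$ be a random walk or a L\'evy process. Suppose that
$\{a(n)\}_{n\ge 0}\in\mathcal Ss(\gamma)$ and that, for some
$\alpha\ge 0$ and along the integers,
\begin{equation}\label{shift_disc}
\lim_{n\to\infty}\frac{\pr{X_n\ge 0}}{\pr{X_n\ge y}}=e^{\alpha y}
\quad\mbox{for every } y\in\mathbf R .
\end{equation}
Then, for every $x\ge 0$, $V(x)$ is finite and
$$
\pr{\tau_x>t}\sim V(x)e^{-\gamma(t-[t])}\frac{\pr{X_{[t]}\ge 0}}{t},
\quad t\to\infty,\ t\in\mathbf T,
$$
where $[t]$ is the integer part of $t$. For a random walk this reads
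$\pr{\tau_x>n}\sim V(x)\pr{X_n\ge 0}/n$.
\end{thm}

\begin{rem}\label{rem_mgf}
Under the hypotheses of either theorem,
$\expect{e^{\alpha X_1}}=e^{-\gamma}$. We need this only for L\'evy
processes in Theorem \ref{thm_disc}. The relation appears in
\cite[Remark 1]{DS}. The argument given there for
$\expect{e^{\alpha X_1}}\ge e^{-\gamma}$ removes a truncation at fixed
$t$, although the bound used holds only for $t$ beyond a threshold
depending on the truncation. In Appendix \ref{app_proofs} we obtain this
half from Markov's inequality instead.
\end{rem}

\section{Explicit results}\label{sec_explicit}

Since the hypotheses are those of \cite{DS}, the theorems can be
combined with large-deviation estimates just as they are there. We
record one pattern, which arises for power tails (with
$\alpha=\gamma=0$) and in Cram\'er's case (with $\beta=1/2$).

\begin{cor}\label{cor_power}
Let $c,\beta>0$ and $\alpha,\gamma\ge 0$. Suppose that, for every real
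$y$, $\pr{X_n\ge y}\sim c\,e^{-\alpha y}n^{-\beta}e^{-\gamma n}$. Then,
for every $x>0$,
$$
\pr{\tau_x>t}\sim c\,V(x)\,t^{-1-\beta}e^{-\gamma t},\quad
t\to\infty,\ t\in\mathbf T .
$$
\end{cor}

{\sc Proof of Corollary \ref{cor_power}.} We have
$a(n)\sim cn^{-1-\beta}e^{-\gamma n}$, so
$\sum_k e^{\gamma k}a(k)<\infty$. For large $n$ and $k\le n/2$, the
ratio $a(n-k)/a(n)$ is at most a constant times $e^{\gamma k}$. By
symmetry and dominated convergence, $\{a(n)\}\in\mathcal Ss(\gamma)$.
Hence Theorem \ref{thm_disc} applies. \qed

\appendix

\section{Proofs of Theorems \ref{thm_cont} and \ref{thm_disc}}
\label{app_proofs}

Throughout, $A$ denotes a positive integer, and $t\to\infty$ in
$\mathbf T$.

\begin{lem}\label{lem_main}
Let $X$ be a L\'evy process or a random walk, with $p(t)>0$ for all
large $t$. Suppose that
\begin{equation}\label{C1}
\frac{\pr{X_{t-s}\ge -y}}{p(t)}\to e^{\gamma s+\alpha y}
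\quad\mbox{for all } s\in\mathbf T,\ y\ge 0,
\end{equation}
and that
\begin{equation}\label{C2}
\eta(A):=\limsup_{t\to\infty}\int_A^{t-A}\frac{a(s)a(t-s)}{a(t)}\ds\to 0
\quad\mbox{as } A\to\infty .
\end{equation}
Then $\pr{\tau_x>t}/a(t)\to V(x)<\infty$ for every $x\ge 0$.
\end{lem}

{\sc Proof of Lemma \ref{lem_main}.} Fix $x$, put
$q(t)=\pr{N_t\ge -x}$, and let $g_t(s)$ be the integrand in (\ref{key}).
For large $t$, that identity says
$$
\frac{q(t)}{a(t)}=\int_0^t\frac{g_t(s)}{p(t)}\ds .
$$
Since $N_s\le X_s$ and $N_s\le 0$, and since $X_t-X_s$ is independent of
$N_s$,
\begin{equation}\label{two_bounds}
g_t(s)\le\pr{X_t\ge -x},\qquad g_t(s)\le q(s)\,\pr{X_{t-s}\ge -x}.
\end{equation}
By (\ref{C1}) there are a constant $C$ and an integer $t_0\ge 1$ such
that
\begin{equation}\label{defC}
0<\pr{X_t\ge -x}\le Cp(t)=Ct\,a(t),\quad t\ge t_0 .
\end{equation}
Take $A\ge t_0$ and $t\ge 2A$.

{\it The integral over $[0,A)$.} Condition on $N_s$ and apply (\ref{C1})
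with $y=x+N_s\in[0,x]$. The ratio in (\ref{C1}) is monotone in $y$, so
bounded convergence gives
$$
\frac{g_t(s)}{p(t)}\to
e^{\gamma s}\,\expect{e^{\alpha(x+N_s)};N_s\ge -x}
$$
for each $s$. By (\ref{two_bounds}) and (\ref{defC}), the left-hand side
is at most $C$. Therefore
$$
I_A(t):=\int_0^A\frac{g_t(s)}{p(t)}\ds\le CA,\qquad I_A(t)\to V_A,
$$
where $V_A$ is (\ref{defV}) with the integral restricted to $[0,A)$.

{\it The integral over $[A,t)$.} Let
$$
K(t)=\sup_{t_0\le s\le t}\frac{q(s)}{a(s)} .
$$
This is finite, because $q(s)\le\pr{X_s\ge -x}\le Cs\,a(s)$. By
(\ref{two_bounds}) and (\ref{defC}),
\begin{align*}
g_t(s)&\le K(t)a(s)\cdot Ct\,a(t-s), && A\le s<t-A,\\
g_t(s)&\le q(t-A)\le K(t)a(t-A), && t-A\le s<t .
\end{align*}
Integrating and dividing by $p(t)=ta(t)$, we obtain
\begin{equation}\label{main_ineq}
I_A(t)\le\frac{q(t)}{a(t)}\le I_A(t)+\varepsilon_A(t)K(t),
\end{equation}
where
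$$
\varepsilon_A(t)=C\int_A^{t-A}\frac{a(s)a(t-s)}{a(t)}\ds
+\frac{A}{t}\cdot\frac{a(t-A)}{a(t)} .
$$
The last term tends to zero by (\ref{C1}). Thus
$\limsup_{t\to\infty}\varepsilon_A(t)=C\eta(A)$.

{\it Conclusion.} Choose $A_0\ge t_0$ with $C\eta(A_0)<1/2$. By
(\ref{main_ineq}), $q(t)/a(t)\le CA_0+K(t)/2$ for all $t$ from some
$t_1$ on. As $K$ is non-decreasing,
$$
K(t)\le\max\{K(t_1),\,CA_0+K(t)/2\},\quad t\ge t_1 .
$$
Hence $K(t)\le M:=\max\{K(t_1),2CA_0\}$ for all $t$. Now
(\ref{main_ineq}) gives, for every $A\ge t_0$,
$$
V_A\le\liminf_{t\to\infty}\frac{q(t)}{a(t)}
\le\limsup_{t\to\infty}\frac{q(t)}{a(t)}\le V_A+CM\eta(A).
$$
Letting $A\to\infty$, we find that $q(t)/a(t)\to V(x)\le M$.

In discrete time $\pr{\tau_x>t}=q(t)$, and we are done. In continuous
time $q(t+h)\le\pr{\tau_x>t}\le q(t)$ for every $h>0$. Since
$q(t+h)/a(t)\to e^{-\gamma h}V(x)$, it suffices to let $h\downarrow 0$.
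\qed

\medskip

{\sc Proof of Theorem \ref{thm_cont}.} Condition (\ref{C1}) follows from
(\ref{shift_cont}) and $p(t-s)/p(t)\to e^{\gamma s}$. By symmetry,
$$
\int_A^{t-A}\frac{a(s)a(t-s)}{a(t)}\ds
=\int_0^t\frac{a(s)a(t-s)}{a(t)}\ds
-2\int_0^A a(s)\frac{a(t-s)}{a(t)}\ds .
$$
The definition of $\mathcal Sd(\gamma)$ and Fatou's lemma then give
$\eta(A)\le 2\int_A^\infty e^{\gamma s}a(s)\ds$. So (\ref{C2}) holds,
and Lemma \ref{lem_main} applies. \qed

\medskip

To pass from integer to real times, put
$r_n(y)=\pr{X_n\ge -y}/p(n)$. These functions are non-decreasing. By
(\ref{shift_disc}) they converge to the continuous function
$e^{\alpha y}$, so the convergence is locally uniform. Independence of
increments gives
\begin{equation}\label{rn}
\frac{\pr{X_{n+\theta}\ge -y}}{p(n)}=\expect{r_n(y+X_\theta)},\quad
\theta\in\mathbf T .
\end{equation}
In particular,
\begin{equation}\label{rn1}
\expect{r_n(y+X_1)}=r_{n+1}(y)\frac{p(n+1)}{p(n)}\to
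e^{\alpha y-\gamma}.
\end{equation}

{\sc Proof of Remark \ref{rem_mgf}.} Fatou's lemma and (\ref{rn1}) with
$y=0$ give $\expect{e^{\alpha X_1}}\le e^{-\gamma}$. Conversely,
Markov's inequality gives $p(n)^{1/n}\le\expect{e^{\alpha X_1}}$. Here
$p(n)^{1/n}\to e^{-\gamma}$, because $p(n+1)/p(n)\to e^{-\gamma}$. \qed

\begin{lem}\label{lem_interp}
Let $X$ be a L\'evy process satisfying the hypotheses of Theorem
\ref{thm_disc}. Then, for every real $y$,
\begin{equation}\label{interp}
\pr{X_t\ge -y}\sim e^{\alpha y}e^{-\gamma(t-[t])}p([t]),\quad
t\to\infty .
\end{equation}
\end{lem}

{\sc Proof of Lemma \ref{lem_interp}.} If $\expect{e^{\alpha X_1}}$ is
finite, then
$\expect{e^{\alpha X_\theta}}=(\expect{e^{\alpha X_1}})^\theta$ for all
$\theta\ge 0$; see \cite[Theorem 25.17]{Sato}. By Remark \ref{rem_mgf},
this equals $e^{-\gamma\theta}$. In view of (\ref{rn}) and the
compactness of $[0,1]$, it is therefore enough to show that
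\begin{equation}\label{goal}
\expect{r_n(y+X_{\theta_n})}\to\expect{e^{\alpha(y+X_\theta)}}
\quad\mbox{whenever } \theta_n\to\theta \mbox{ in } [0,1].
\end{equation}
Let $X'$ be an independent copy of $X$. Choose $c$ so that the event
$B=\{\inf_{s\le 1}X'_s\ge -c\}$ has positive probability. Since $r_n$ is
non-decreasing,
$$
0\le Y_n:=r_n(y+X_{\theta_n}){\bf 1}_B\le
Z_n:=r_n(y+c+X_{\theta_n}+X'_{1-\theta_n}).
$$
A L\'evy process is a.s.\ continuous at any fixed time. Hence, a.s.,
$$
Y_n\to Y:=e^{\alpha(y+X_\theta)}{\bf 1}_B,\qquad
Z_n\to Z:=e^{\alpha(y+c+X_\theta+X'_{1-\theta})}.
$$
The sum $X_{\theta_n}+X'_{1-\theta_n}$ has the law of $X_1$, so
(\ref{rn1}) gives
$\expect{Z_n}\to e^{\alpha(y+c)-\gamma}=\expect{Z}$. Applying Fatou's
lemma to $Y_n$ and to $Z_n-Y_n$, we get $\expect{Y_n}\to\expect{Y}$. As
$B$ is independent of $X$, division by $\pr{B}$ yields (\ref{goal}).
\qed

\medskip

{\sc Proof of Theorem \ref{thm_disc}.} The symmetry argument used for
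Theorem \ref{thm_cont}, now with sums, shows that
\begin{equation}\label{C2_disc}
\limsup_{n\to\infty}\sum_{k=A}^{n-A}\frac{a(k)a(n-k)}{a(n)}
\le 2\sum_{k\ge A}e^{\gamma k}a(k)\to 0\quad\mbox{as } A\to\infty .
\end{equation}
For a random walk this gives (\ref{C2}), while (\ref{C1}) follows from
(\ref{shift_disc}) and $p(n-1)/p(n)\to e^\gamma$. So Lemma
\ref{lem_main} applies.

Let $X$ be a L\'evy process. Then (\ref{C1}) follows from (\ref{interp}),
because the ratio of consecutive terms of $e^{\gamma n}p(n)$ tends to
$1$. Also by (\ref{interp}), there is a constant $D$ such that
$D^{-1}\le a(u)/a(m)\le D$ for all large integers $m$ and all $u$ with
$|u-m|\le 1$. Put $n=[t]$ and split the integral in (\ref{C2}) into the
intervals $[k,k+1)$. For large $A$ this gives
$$
\int_A^{t-A}\frac{a(s)a(t-s)}{a(t)}\ds\le
D^3\sum_{k=A}^{n-A}\frac{a(k)a(n-k)}{a(n)},
$$
so (\ref{C2}) follows from (\ref{C2_disc}). By Lemma \ref{lem_main},
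$\pr{\tau_x>t}\sim V(x)p(t)/t$. Substituting (\ref{interp}) with $y=0$
finishes the proof. \qed

\section{The identity for the infimum}\label{app_identity}

Write $u\wedge v=\min\{u,v\}$. Identity (\ref{key}) is obtained by
computing the probability of $[-x,\infty)$ on both sides of the
following known equality in law.

\begin{lem}\label{lem_identity}
Let $X$ be any random walk or L\'evy process, and let $t\in\mathbf T$,
$t>0$. Let $U$ be uniform on $\mathbf T\cap[0,t)$ and independent of
$X$. Then
$$
N_t\eqd N_U+\bigl((X_t-X_U)\wedge 0\bigr).
$$
\end{lem}

For random walks, the lemma follows at once by differentiating
Spitzer's identity \cite{Spitzer},
$$
\sum_{n\ge 0}z^n\expect{e^{uN_n}}=
\exp\Bigl\{\sum_{k\ge 1}\frac{z^k}{k}\expect{e^{u(X_k\wedge 0)}}\Bigr\},
\quad |z|<1,\ u\ge 0,
$$
with respect to $z$ and comparing coefficients. We include a direct
argument, based on the algebraic identity behind Baxter's approach
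\cite{Baxter} to that formula.

\medskip

{\sc Proof of Lemma \ref{lem_identity}.} {\it Random walks.} Let $X$, a
copy $X'$ of $X$, and $\xi\eqd X_1$ be independent. Denote by
$$
\rho_k,\quad\mu_{k,j},\quad\lambda_{k,j}\qquad\mbox{the laws of}\qquad
N_k,\quad N_k+(X'_j\wedge 0),\quad (N_k+X'_j)\wedge 0 .
$$
We must show that $\sigma_n:=\sum_{k=0}^{n-1}\mu_{k,n-k}$ equals
$n\rho_n$. For $n=1$ this is clear.

Let $L$ be the linear map on finite measures which convolves with the
law of $\xi$ and then takes the image under $u\mapsto u\wedge 0$.
Conditioning on the first step of the walk gives $\rho_k=L\rho_{k-1}$.
For all real $u$ and $v$, the unordered pairs
$$
\bigl\{(u\wedge 0)+(v\wedge 0),\ (u+v)\wedge 0\bigr\},\qquad
\bigl\{(u+(v\wedge 0))\wedge 0,\ ((u\wedge 0)+v)\wedge 0\bigr\}
$$
coincide. Indeed, they agree term by term if $u\le 0$, the case $v\le 0$
is symmetric, and otherwise all four entries vanish. Taking $u=X'_j$ and
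$v=\xi+N_{k-1}$, we get
$$
\mu_{k,j}+\lambda_{k-1,j+1}=\lambda_{k,j}+L\mu_{k-1,j},\quad k,j\ge 1 .
$$
Put $j=n-k$ and sum over $k=1,\ldots,n-1$. The $\lambda$'s telescope,
leaving $\lambda_{0,n}=\mu_{0,n}$ on the left and
$\lambda_{n-1,1}=\rho_n$ on the right. Thus
$\sigma_n=\rho_n+L\sigma_{n-1}$, and $\sigma_n=n\rho_n$ by induction.

{\it L\'evy processes.} Consider the grid $\{kt/m:0\le k\le m\}$. Let
$U_m$ be $U$ rounded down to the grid, and let $N^{(m)}_s$ be the
minimum of $X$ over the grid points in $[0,s]$. The random-walk case
gives
$$
N^{(m)}_t\eqd N^{(m)}_U+\bigl((X_t-X_{U_m})\wedge 0\bigr).
$$
The paths of $X$ are right-continuous, and a.s.\ continuous at $U$.
Hence $N^{(m)}_t\to N_t$, $N^{(m)}_U\to N_U$ and $X_{U_m}\to X_U$ a.s.\
as $m\to\infty$, which proves the lemma. \qed

\end{document}
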